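\documentclass[12pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[leqno]{amsmath}
\usepackage{amssymb,amsthm}
\usepackage[margin=25mm]{geometry}
\usepackage{hyperref}
\newcommand{\R}{\mathbb R}
\newcommand{\Kk}{\mathcal K}
\newcommand{\osc}{\operatorname*{osc}}
\newcommand{\dist}{\operatorname{dist}}
\renewcommand{\div}{\operatorname{div}}
\newcommand{\cb}[1]{\textcircled{\scriptsize\bfseries #1}}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{remark}[thm]{Remark}

\title{A Maximum Principle Approach to Graphical Willmore Problems with Low-Regularity Data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give an elementary proof of Gulyak's theorem on the existence of Willmore graphs over planar $C^{1+\alpha}$-domains with clamped $C^{1+\alpha}$-data of small slope. The one linear estimate that is needed follows from the maximum principle for the Laplacian, applied to Miranda's function $|\nabla w|^2-w\Delta w$. A contraction argument then solves the equation in its classical form. The divergence structure, weighted Sobolev spaces and the theory of higher-order equations in rough domains play no role in this proof. The method also covers simply connected Lipschitz domains, with a range of exponents that does not depend on the Lipschitz constant. Finally, we show by an example that the theorem needs a condition on the boundary heights when the boundary is disconnected.
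\end{abstract}

\section{Introduction}

Let $S\subset\R^3$ be a smooth surface with mean curvature $H=\kappa_1+\kappa_2$ and Gaussian curvature $\Kk=\kappa_1\kappa_2$. Its Willmore energy $\frac14\int_SH^2\,dS$ measures bending, and appears both in elasticity and in conformal geometry. Critical points are called Willmore surfaces. They satisfy the Möbius invariant fourth-order equation
\begin{equation}\label{eq:will}
\Delta_SH+2H\Big(\frac14H^2-\Kk\Big)=0 .
\end{equation}

In the clamped problem one prescribes the boundary curve together with the tangent planes along it. Nitsche \cite{Ni} solved it for small data of class $C^{4+\alpha}$, and Schätzle \cite{Sc} constructed branched solutions for general smooth data. Blatt and Schlierf \cite{BS} recently obtained an existence criterion from the Willmore flow. Uniqueness theorems for special data are due to Palmer \cite{Pa} and Dall'Acqua \cite{DA}.

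\subsection{Graphical setting}
Let $\Omega\subset\R^2$ be a bounded domain with exterior normal $\nu$, and let $\Gamma(u)$ be the graph of $u\colon\overline\Omega\to\R$. The clamped problem reads
\begin{equation}\label{eq:W}\tag{W}
\Gamma(u)\text{ satisfies \eqref{eq:will} over }\Omega,\qquad u=g_0,\quad\partial_\nu u=g_1\quad\text{on }\partial\Omega .
\end{equation}
We write $h:=\nabla_{\rm tan}g_0+g_1\nu$ for the prescribed boundary gradient and $d:=\dist(\cdot,\partial\Omega)$.

Gulyak \cite{Gu} lowered Nitsche's regularity assumptions to $C^{1+\alpha}$. Following Koch and Lamm \cite{KL}, he puts the equation in divergence form. He then combines the weighted Sobolev theory of Maz'ya, Mitrea and Shaposhnikova \cite{MMS}, the Agmon--Miranda principle of Pipher and Verchota \cite{PV}, square function estimates and weighted embeddings in an iteration that controls three norms. We show that his main theorem can be proved without any of these tools.

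\subsection{Main Results and Ideas}

\begin{thm}\label{thm:hoelder}
Let $\Omega\subset\R^2$ be a bounded domain with $\partial\Omega\in C^{1+\alpha}$, let $0<\beta<\alpha<1$ and $K>0$. There is $\delta=\delta(\alpha,\beta,K,\Omega)>0$ with the following property. Suppose that $g_0\in C^{1+\alpha}(\partial\Omega)$ and $g_1\in C^\alpha(\partial\Omega)$ satisfy
\[
\|g_0'\|_{C^\alpha(\partial\Omega)}+\|g_1\|_{C^\alpha(\partial\Omega)}<K,\qquad
\|g_0'\|_{C^0(\partial\Omega)}+\|g_1\|_{C^0(\partial\Omega)}<\delta .
\]
If $\partial\Omega$ is disconnected, suppose also that $\osc_{\partial\Omega}g_0<\delta$. Then \eqref{eq:W} has a solution $u\in C^{1+\beta}(\overline\Omega)\cap C^\infty(\Omega)$.
\end{thm}

This is \cite[Theorem 1]{Gu}, except that the condition for disconnected boundaries is not stated there. The proof in \cite{Gu} ends by replacing the norm of $g_0$ with that of $g_0'$, which is legitimate only if $\partial\Omega$ is connected. The condition cannot be dropped: Proposition~\ref{prop:counter} gives arbitrarily small $g_0'$ and $g_1$ on an annulus for which no such solution exists.

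The method also applies to Lipschitz domains. Let $W^{2,a}_p(\Omega)$ be the space of $u$ with $d^aD^ku\in L^p(\Omega)$ for $k\le2$, and let
\[
\|h\|_{B^s_p}:=\|h\|_{L^p(\partial\Omega)}+\Big(\int_{\partial\Omega}\int_{\partial\Omega}\frac{|h(y)-h(z)|^p}{|y-z|^{1+sp}}\,dS_y\,dS_z\Big)^{1/p}.
\]

\begin{thm}\label{thm:lip}
Let $\Omega\subset\R^2$ be a bounded Lipschitz domain with connected boundary. Let $p\in(2,\infty)$, $a\in(0,1-\frac2p)$, $s=1-a-\frac1p$ and $K>0$. There is $\delta=\delta(\Omega,K,p,a)>0$ such that, if $g_0$ is Lipschitz, $\|h\|_{B^s_p}<K$ and $\|h\|_{L^\infty}<\delta$, then \eqref{eq:W} has a solution $u\in C^1(\overline\Omega)\cap C^\infty(\Omega)$. If $1-a-\frac2p\le\frac1{100}$, then also $u\in W^{2,a}_p(\Omega)$.
\end{thm}

The last condition holds whenever $p<2+\frac1{50}$. For connected boundaries we thus recover \cite[Theorem 2]{Gu}, where the range of $p$ and $a$ depends on the Lipschitz constant. We do not treat disconnected Lipschitz boundaries.

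The proof of Theorem~\ref{thm:hoelder} has three ingredients.
\begin{itemize}
\item[\cb1] \emph{Scaling.} If $|D^ku|\lesssim d^{1+\beta-k}$ for $k=2,3,4$, then each term of the equation is $O(d^{\beta-3})$. So we can work with classical solutions in weighted interior Hölder norms, in the tradition of Douglis and Nirenberg \cite{DN}. Koch and Lamm \cite{KL} exploit the same scaling for the flow.
\item[\cb2] \emph{Miranda's function.} The linear theory then reduces to showing that $|\Delta^2v|\le d^{\beta-3}$ implies $|v|\le Cd^{1+\beta}$ for clamped $v$. Miranda \cite{Mi} observed that $P(w)=|\nabla w|^2-w\Delta w$ is subharmonic if $w$ is biharmonic in a planar domain. We apply this to $w=\rho+v$, where $\rho$ is the torsion function, and obtain an upper bound for $P(w)-P(\rho)$.
\item[\cb3] \emph{A touching argument.} As in Ahlfors' proof of the Schwarz lemma \cite{Ah}, we get a competing lower bound at the point where $|v|/\rho^{1+\beta}$ is largest.
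\end{itemize}
Steps \cb2 and \cb3 form Lemma~\ref{lem:key}, which is the heart of the paper. The outside results used for Theorem~\ref{thm:hoelder} are classical: interior Schauder theory, solvability of the clamped plate problem on \emph{smooth} domains, and Kellogg's theorem for the Laplacian.

Section~\ref{sec:rewrite} records the form of the equation, and Section~\ref{sec:prelim} contains the linear theory. The proof of Theorem~\ref{thm:hoelder} is complete at the end of Subsection~\ref{sub:hoelder}. The last two subsections, on Lipschitz domains and on the counterexample, are not needed for it.

\section{Rewriting the Willmore Equation}\label{sec:rewrite}

Put $Q=\sqrt{1+|\nabla u|^2}$ and $g^{ij}=\delta_{ij}-u_iu_j/Q^2$. With summation over repeated indices,
\[
H=Q^{-1}g^{ij}u_{ij},\qquad\Kk=Q^{-4}\det D^2u,\qquad\Delta_{\Gamma(u)}=Q^{-1}\partial_i(Qg^{ij}\partial_j).
\]
By the product rule, the left side of \eqref{eq:will} equals $Q^{-1}g^{ij}g^{kl}u_{ijkl}$ plus terms of the types $D^2u\star D^3u$ and $D^2u\star D^2u\star D^2u$, with coefficients depending smoothly on $\nabla u$. Here $\star$ denotes a contraction of tensors. The leading term is elliptic and reduces to $\Delta^2u$ where $\nabla u=0$. Hence \eqref{eq:will} is the equation $\Delta^2u=F[u]$, where
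\begin{equation}\label{eq:F}
F[u]=c_1(\nabla u)\star D^4u+c_2(\nabla u)\star D^2u\star D^3u+c_3(\nabla u)\star D^2u\star D^2u\star D^2u
\end{equation}
with smooth $c_1,c_2,c_3$ and $c_1(0)=0$. The existence proofs use no further structure.

\section{Preliminaries}\label{sec:prelim}

From now on $\Omega$ is a bounded Lipschitz domain and $0<\beta<1$. Constants $C,c>0$ may depend on $\Omega$ and on the exponents. A function $v$ is \emph{clamped} on a smooth bounded open set $D$ if $v\in C^4(\overline D)$ and $v=|\nabla v|=0$ on $\partial D$.

\subsection{Weighted Hölder Spaces}
Fix a Whitney covering of $\Omega$ by discs $B_i=B(x_i,r_i)$ with $r_i=d(x_i)/4$. This means that the discs $\frac12B_i$ cover $\Omega$ and that each $2B_i$ meets a bounded number of the $2B_j$. For those $j$ we write $j\sim i$; then $r_j\le3r_i$. Fix a partition of unity $\phi_i\in C_c^\infty(B_i)$ with $|D^k\phi_i|\le C_kr_i^{-k}$. Define
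\[
|f|_{k,i}:=\|f(x_i+r_i\,\cdot)\|_{C^{k+1/2}(\overline{B(0,1)})},\qquad
\|f\|_{k,\sigma}:=\sup_i r_i^{-\sigma}|f|_{k,i},
\]
and let $X^k_\sigma$ be the Banach space of functions with $\|f\|_{k,\sigma}<\infty$. The interior Schauder estimate \cite{DN,ADN}, rescaled to $2B_i$, reads
\begin{equation}\label{eq:schauder}
|v|_{4,i}\le Cr_i^4\sum_{j\sim i}|\Delta^2v|_{0,j}+Cr_i^{-2}\int_{2B_i}|v|\,dx .
\end{equation}
For functions with nonzero boundary values we use the seminorm
\[
\|u\|_*:=\sup_\Omega|\nabla u|+\|D^2u\|_{2,\beta-1}.
\]
Clearly $\|v\|_*\le C\|v\|_{4,1+\beta}$ and $\|\Delta^2u\|_{0,\beta-3}\le C\|u\|_*$.

If $\|u\|_*<\infty$, then $u\in C^{1+\beta}(\overline\Omega)$. Indeed, points $x,y$ of a Lipschitz domain can be joined by a path of length at most $C|x-y|$ on which $d$ is at least $c$ times the arclength to the nearer endpoint. Integrating $|D^2u|\le Cd^{\beta-1}$ along it gives $|\nabla u(x)-\nabla u(y)|\le C|x-y|^\beta$.

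\subsection{Dirichlet Data}
We extend the data by Whitney's construction \cite[Chapter VI]{St}. Let $y_i\in\partial\Omega$ be a point nearest to $x_i$, and let $I_i$ be the set of points joined to $y_i$ by a boundary arc of length at most $Lr_i$. On each component of $\partial\Omega$ arclength is comparable to distance. So we can fix $L$ such that $y_j\in I_i$ whenever $j\sim i$ and $y_i,y_j$ lie on the same component.

\begin{lemma}\label{lem:ext}
Let $g_0$ be Lipschitz and $h$ continuous. Put $\eta=\sup|h|+\osc g_0$ and $\omega_i=\osc_{I_i}h+r_i\eta$. There is $G\in C^1(\overline\Omega)\cap C^\infty(\Omega)$ with $G=g_0$ and $\nabla G=h$ on $\partial\Omega$, and
\[
\sup_\Omega|\nabla G|\le C\eta,\qquad|D^2G|_{2,i}\le C\omega_i/r_i .
\]
\end{lemma}
\begin{proof}
Let $T_i(x)=g_0(y_i)+h(y_i)\cdot(x-y_i)$ and $G=\sum_i\phi_iT_i$. We claim that $|T_j-T_i|_{4,i}\le Cr_i\omega_i$ for $j\sim i$. If $y_i,y_j$ lie on the same component, this follows from
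\[
T_j(x)-T_i(x)=\int_{y_i}^{y_j}\big(h(\xi)-h(y_i)\big)\cdot d\xi+\big(h(y_j)-h(y_i)\big)\cdot(x-y_j),
\]
where the integral runs along $I_i$. Otherwise $r_i\ge c$, and the bound $C\eta$ suffices. Since $G-T_i=\sum_{j\sim i}\phi_j(T_j-T_i)$ on $B_i$, we get $|G-T_i|_{4,i}\le Cr_i\omega_i$. All assertions follow, because $\omega_i\le C\eta$ and $\omega_i\to0$ as $r_i\to0$.
\end{proof}

\subsection{Weighted Estimates for the Biharmonic Operator}
We say that $\Omega$ satisfies $(E_\beta)$ if it is an increasing union of smooth open sets $\Omega_n\Subset\Omega$ such that
\begin{equation}\tag{$E_\beta$}
\sup_{\Omega_n}d^{-1-\beta}|v|\le C\sup_{\Omega_n}d^{3-\beta}|\Delta^2v|\qquad\text{for all $v$ clamped on }\Omega_n,
\end{equation}
with $C$ independent of $n$. To verify this we use Miranda's function $P(w):=|\nabla w|^2-w\Delta w$. Differentiation, and the planar inequality $(\Delta w)^2\le2|D^2w|^2$, give
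\begin{align}
\Delta P(w)&=2|D^2w|^2-(\Delta w)^2-w\Delta^2w\ \ge\ -w\Delta^2w,\label{eq:miranda}\\
-\Delta\rho^\gamma&=\gamma\rho^{\gamma-2}\big(P(\rho)-\gamma|\nabla\rho|^2\big)\qquad(\rho>0,\ \gamma\in\R).\label{eq:barrier}
\end{align}
Moreover, comparing gradients and Laplacians at an interior point $x_0$ shows that
\begin{equation}\label{eq:touch}
w\le W,\quad w(x_0)=W(x_0)>0\qquad\Longrightarrow\qquad P(w)(x_0)\ge P(W)(x_0).
\end{equation}

\begin{lemma}\label{lem:key}
If $\partial\Omega\in C^{1+\alpha}$ with $0<\alpha<1$, then $(E_\beta)$ holds for all $\beta\in(0,\alpha]$.
\end{lemma}
\begin{proof}
\cb1 \textbf{The torsion function.} Let $-\Delta\rho_0=1$ in $\Omega$ and $\rho_0=0$ on $\partial\Omega$. By Kellogg's theorem \cite[Theorem 8.34]{GT}, $\rho_0\in C^{1+\alpha}(\overline\Omega)$. Thus $0<\rho_0\le Cd$ in $\Omega$, and $|D^2\rho_0|\le Cd^{\alpha-1}$ because $\nabla\rho_0$ is harmonic. The boundary point lemma, which is valid in $C^{1+\alpha}$-domains,\footnote{Here is the standard barrier. Let $0\in\partial\Omega$ have inner normal $e_2$. For large $\Lambda$ and small $t$, the closure of $U=\{\Lambda|x|^{1+\alpha}<x_2,\ |x|<t\}$ lies in $\Omega\cup\{0\}$. The function $b=x_2+\frac{4\Lambda}\alpha x_2^{1+\alpha}-2\Lambda|x|^{1+\alpha}$ is subharmonic in $U$, and $b\le0$ on $\partial U\cap\{|x|<t\}$ if $t$ is small. Hence $\rho_0\ge cb$ in $U$, and $\partial_2\rho_0(0)\ge c$.} gives $\nabla\rho_0\ne0$ on $\partial\Omega$. Hence $P(\rho_0)=|\nabla\rho_0|^2+\rho_0\ge2\kappa$ on $\overline\Omega$ for some $\kappa>0$.

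Put $\rho=\rho_0-\kappa/n$ and $\Omega_n=\{\rho>0\}$. On $\overline{\Omega_n}$ we have, uniformly in $n$,
\[
-\Delta\rho=1,\qquad P(\rho)=|\nabla\rho|^2+\rho\ge\kappa,\qquad\rho\le Cd .
\]
In particular $\nabla\rho\neq0$ on $\partial\Omega_n$, so $\Omega_n$ is smooth. In $\Omega_n$ it follows that
\begin{equation}\label{eq:rho}
|D^2\rho|^2\le Cd^{2\alpha-2}\le C\rho^{\beta-2},\qquad-\Delta\rho^\beta\ge\beta(1-\beta)\kappa\,\rho^{\beta-2},
\end{equation}
the latter by \eqref{eq:barrier}.

Let $v\not\equiv0$ be clamped on $\Omega_n$ with $|\Delta^2v|\le\theta\rho^{\beta-3}$, where $\theta\in(0,1]$ will be fixed below. By homogeneity, and since $\rho\le Cd$, it suffices to bound
\[
M:=\sup_{\Omega_n}|v|/\rho^{1+\beta}
\]
by a constant. As $v=O(\rho^2)$, the supremum is attained at some $x_0\in\Omega_n$. We may assume $v(x_0)>0$. Set
\[
w:=\rho+v,\qquad Z:=P(w)-P(\rho).
\]

\cb2 \textbf{Upper bound for $Z$.} We have $|w|\le C(1+M)\rho$ and $\Delta^2\rho=0$. So \eqref{eq:miranda} and \eqref{eq:rho} give
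\[
-\Delta Z\le w\Delta^2v+2|D^2\rho|^2\le C(1+\theta M)\rho^{\beta-2}.
\]
Since $v$ is clamped, $Z=0$ on $\partial\Omega_n$. The maximum principle with the barrier $\rho^\beta$ yields
\[
Z\le C_1(1+\theta M)\rho^\beta\quad\text{in }\Omega_n,
\]
where $C_1$ is independent of $n$, $v$ and $\theta$.

\cb3 \textbf{Lower bound for $Z(x_0)$.} The function $W=\rho+M\rho^{1+\beta}$ touches $w$ from above at $x_0$. With $\mu=M\rho^\beta$, and using $\Delta\rho=-1$, we compute
\[
P(W)=\big(1+(1+\beta)(2-\beta)\mu+(1+\beta)\mu^2\big)|\nabla\rho|^2+(1+\mu)\big(1+(1+\beta)\mu\big)\rho .
\]
Thus $P(W)\ge(1+2\mu)P(\rho)$, and \eqref{eq:touch} gives $Z(x_0)\ge2\kappa M\rho(x_0)^\beta$.

Together the two bounds say that $2\kappa M\le C_1(1+\theta M)$. With $\theta=\min\{1,\kappa/C_1\}$ we obtain $M\le C_1/\kappa$.
\end{proof}

\begin{prop}\label{prop:iso}
If $(E_\beta)$ and $(E_{\beta/2})$ hold, then $\Delta^2\colon X^4_{1+\beta}\to X^0_{\beta-3}$ has a bounded inverse $\mathcal S$.
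\end{prop}
\begin{proof}
Let $f\in X^0_{\beta-3}$. Since $\Omega_n$ is smooth and $f\in C^{1/2}(\overline{\Omega_n})$, there is a clamped solution $v_n\in C^{4+1/2}(\overline{\Omega_n})$ of $\Delta^2v_n=f$, see \cite[Theorem 2.19]{GGS}. By $(E_\beta)$ we have $|v_n|\le C\|f\|_{0,\beta-3}\,d^{1+\beta}$. By \eqref{eq:schauder}, a subsequence converges in $C^4_{\rm loc}(\Omega)$ to a solution $v$ with $\|v\|_{4,1+\beta}\le C\|f\|_{0,\beta-3}$.

For uniqueness, let $v\in X^4_{1+\beta}$ be biharmonic and put $\chi_t=\sum_{r_i>t}\phi_i\in C_c^\infty(\Omega)$. Then $\Delta^2(\chi_tv)$ is bounded by $Cd^{\beta-3}$ and vanishes where $d>5t$. So $(E_{\beta/2})$ gives $|\chi_tv|\le Ct^{\beta/2}$, and $t\to0$ shows $v=0$.
\end{proof}

\section{Existence and Regularity Results for the Willmore Equation}

\subsection{Main Weighted Theorem}

\begin{lemma}\label{lem:nonlin}
If $\|u\|_*,\|w\|_*\le\varepsilon\le1$, then
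\[
|F[u]|_{0,i}\le C\varepsilon\,r_i^{-2}|D^2u|_{2,i},\qquad\|F[u]-F[w]\|_{0,\beta-3}\le C\varepsilon\|u-w\|_* .
\]
\end{lemma}
\begin{proof}
The norm $|\cdot|_{0,i}$ is submultiplicative up to a constant. We have $|\nabla u|_{0,i}\le C\|u\|_*$ and
\[
|r_i^{k-1}D^ku|_{0,i}\le Cr_i|D^2u|_{2,i}\le Cr_i^\beta\|u\|_*\qquad(k=2,3,4).
\]
The $c_m$ are smooth and $c_1(0)=0$. Hence $|c_m(\nabla u)-c_m(\nabla w)|_{0,i}\le C\|u-w\|_*$ and $|c_1(\nabla u)|_{0,i}\le C\varepsilon$. By \eqref{eq:F}, each term of $r_i^3F[u]$ is a product of one factor $r_i^{k-1}D^ku$ with bounded factors, at least one of which has norm $O(\varepsilon)$. This proves the first estimate. Replacing $u$ by $w$ in one factor at a time proves the second.
\end{proof}

\begin{thm}\label{thm:main}
Let $\Omega$ satisfy $(E_\beta)$ and $(E_{\beta/2})$, and let $\varepsilon>0$ be sufficiently small, depending on $\Omega$ and $\beta$. For every $G\in C^\infty(\Omega)$ with $\|G\|_*\le\varepsilon^2$ there is a solution $u\in C^{1+\beta}(\overline\Omega)\cap C^\infty(\Omega)$ of $\Delta^2u=F[u]$ with $u=G$ and $\nabla u=\nabla G$ on $\partial\Omega$.
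\end{thm}
\begin{proof}
On the ball $\|v\|_{4,1+\beta}\le\varepsilon$ we have $\|G+v\|_*\le C\varepsilon$. Define there
\[
\mathcal T(v):=\mathcal S\big(F[G+v]-\Delta^2G\big).
\]
By Proposition~\ref{prop:iso} and Lemma~\ref{lem:nonlin}, $\|\mathcal T(v)\|_{4,1+\beta}\le C\varepsilon^2$, and $\mathcal T$ has Lipschitz constant at most $C\varepsilon$. For small $\varepsilon$ it is therefore a contraction of the ball. Let $v$ be its fixed point and $u=G+v$.

Then $\Delta^2u=F[u]$, and $u\in C^{1+\beta}(\overline\Omega)$ because $\|u\|_*<\infty$. The boundary conditions hold since $|v|+|\nabla v|\le Cd^\beta$. Finally, $u\in C^{4+1/2}_{\rm loc}(\Omega)$ solves an elliptic equation whose coefficients and lower-order terms are smooth functions of the derivatives of $u$ of order at most three. Interior Schauder theory gains one derivative at a time, so $u\in C^\infty(\Omega)$.
\end{proof}

\subsection{Hölder Boundary Data}\label{sub:hoelder}

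\begin{proof}[Proof of Theorem~\ref{thm:hoelder}]
Since $\nu\in C^\alpha$, we have $\|h\|_{C^\alpha}\le CK$ and $\sup|h|<\delta$. Also $\osc g_0\le C\delta$, by integration if $\partial\Omega$ is connected and by assumption otherwise. Moreover,
\[
\osc_{I_i}h\le\min\{2\delta,\,CKr_i^\alpha\}\le C\delta^{1-\beta/\alpha}K^{\beta/\alpha}r_i^\beta .
\]
So the extension $G$ of Lemma~\ref{lem:ext} satisfies
\begin{equation}\label{eq:Gsmall}
\|G\|_*\le C\big(\delta+\delta^{1-\beta/\alpha}K^{\beta/\alpha}\big).
\end{equation}
By Lemma~\ref{lem:key}, Theorem~\ref{thm:main} applies as soon as $\delta$ is small enough.
\end{proof}

\subsection{Pure Lipschitz Boundary Case}
Here the conformal radius takes the place of the torsion function. Its use as a barrier and in Hardy's inequality follows Ancona \cite{An}.

\begin{lemma}\label{lem:lip}
If $\Omega$ is simply connected, then $(E_\beta)$ holds for $0<\beta\le\frac1{16}$. For $0<\lambda\le\frac1{100}$, $2\le p<\infty$ and $v$ clamped on $\Omega_n$ we also have, uniformly in $n$,
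\begin{equation}\label{eq:Lp}
\int_{\Omega_n}d^{-(1+\lambda)p-2}|v|^p\,dx\le C\int_{\Omega_n}d^{(3-\lambda)p-2}|\Delta^2v|^p\,dx .
\end{equation}
\end{lemma}
\begin{proof}
Let $\Omega_n$ be the image of $B(0,\frac n{n+1})$ under a Riemann map of the unit disc onto $\Omega$. Let $\Psi$ be a Riemann map onto $\Omega_n$, and define $\rho\in C^\infty(\overline{\Omega_n})$ by $\rho(\Psi(\zeta))=(1-|\zeta|^2)|\Psi'(\zeta)|$. A direct computation, Koebe's theorem and Bieberbach's inequality \cite[Chapter 1]{Po} give
\[
P(\rho)=-\rho^2\Delta\log\rho=4,\qquad\rho\le4d,\qquad|\nabla\rho|\circ\Psi=\Big|(1-|\zeta|^2)\frac{\Psi''}{\Psi'}-2\bar\zeta\Big|\le4 .
\]
As $\rho\le4d$, it suffices to prove both estimates with $\rho$ in place of $d$. Write $f=\Delta^2v$.

\cb1 \textbf{The supremum estimate.} Let $|f|\le\rho^{\beta-3}$, and define $M$ and $x_0$ as in Lemma~\ref{lem:key}. By \eqref{eq:miranda} and \eqref{eq:barrier},
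\[
-\Delta P(v)\le M\rho^{2\beta-2},\qquad-\Delta\rho^{2\beta}\ge4\beta\rho^{2\beta-2}.
\]
Since $P(v)=0$ on $\partial\Omega_n$, we get $P(v)\le M\rho^{2\beta}/(4\beta)$. At $x_0$, \eqref{eq:touch} gives $P(v)\ge P(M\rho^{1+\beta})=4(1+\beta)M^2\rho^{2\beta}$. Hence $M\le1/(16\beta)$.

\cb2 \textbf{The case $p=2$.} Let $\|\cdot\|$ be the norm of $L^2(\Omega_n)$. For $t\ge0$ we have $-\div(\rho^{-1-t}\nabla\rho)\ge4\rho^{-2-t}$. Testing with $\varphi^2$, where $\varphi\in C_c^\infty(\Omega_n)$, gives $\|\rho^{-1-t/2}\varphi\|\le2\|\rho^{-t/2}\nabla\varphi\|$. The cases $t=2$ and $t=0$ yield
\[
\|w/\rho^2\|\le2\|\nabla w/\rho\|\le4\|D^2w\|=4\|\Delta w\|\qquad\text{for }w\in W^{2,2}_0(\Omega_n).
\]
Take $w=\rho^{-\lambda}v$. Both $w$ and $\rho^{-\lambda}w$ lie in $W^{2,2}_0(\Omega_n)$, since $v$ is clamped and $4\lambda<1$. By \eqref{eq:barrier}, $\rho^{\mp\lambda}\Delta(\rho^{\pm\lambda}w)=\Delta w+e_\pm$ with
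\[
\|e_\pm\|\le8\lambda\|\nabla w/\rho\|+5\lambda\|w/\rho^2\|\le36\lambda\|\Delta w\|.
\]
Testing $\Delta^2v=f$ with $\rho^{-\lambda}w$ therefore gives
\[
\tfrac18\|\Delta w\|^2\le\int(\Delta w+e_+)(\Delta w+e_-)\,dx=\int f\rho^{-\lambda}w\,dx\le\|\rho^{2-\lambda}f\|\,\|w/\rho^2\| .
\]
Thus $\|\rho^{-2-\lambda}v\|\le128\|\rho^{2-\lambda}f\|$.

\cb3 \textbf{Interpolation.} By \cb1 with $\beta=\lambda$, by \cb2 and by approximation, the linear map $\rho^{3-\lambda}f\mapsto\rho^{-1-\lambda}v$ is bounded on $L^\infty$ and on $L^2$ of the measure $\rho^{-2}dx$. The Riesz--Thorin theorem gives \eqref{eq:Lp}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lip}]
Put $\lambda=s-\frac1p=1-a-\frac2p>0$. For a boundary arc $I$ and $0<\gamma\le\lambda$, the one-dimensional fractional Morrey inequality states that
\begin{equation}\label{eq:morrey}
\big(\osc_Ih\big)^p\le C|I|^{\gamma p}\int_I\int_I\frac{|h(y)-h(z)|^p}{|y-z|^{2+\gamma p}}\,dS_y\,dS_z .
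\end{equation}
Since $2+\lambda p=1+sp$, the case $\gamma=\lambda$ shows that $h$ is continuous with $\osc_{I_i}h\le CKr_i^\lambda$. So \eqref{eq:Gsmall} holds with $\lambda$ in place of $\alpha$ and with $\beta=\frac12\min\{\lambda,\frac1{16}\}$. Lemma~\ref{lem:lip} and Theorem~\ref{thm:main} now provide the solution $u$.

Suppose that $\lambda\le\frac1{100}$, and let $\|f\|_{k,\sigma,p}$ be the $\ell^p$-norm of the sequence $r_i^{-\sigma}|f|_{k,i}$. Passing to the limit in \eqref{eq:Lp} and using \eqref{eq:schauder}, we obtain
\begin{equation}\label{eq:Sp}
\|\mathcal Sf\|_{4,1+\lambda,p}\le C\|f\|_{0,\lambda-3,p}.
\end{equation}
Next we sum \eqref{eq:morrey} with $\gamma=\lambda/2$ over the arcs $I_i$. A boundary point lies in boundedly many $I_i$ with $r_i$ in a given dyadic range. Hence $\sum_{i:\,y,z\in I_i}r_i^{-\lambda p/2}\le C|y-z|^{-\lambda p/2}$, and so $\sum_i(r_i^{-\lambda}\osc_{I_i}h)^p\le CK^p$. Also $\sum_ir_i^{(1-\lambda)p}=\sum_ir_i^{2+ap}<\infty$. By Lemma~\ref{lem:ext}, $A_0:=\|D^2G\|_{2,\lambda-1,p}$ is finite.

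Let $u_m=G+\mathcal T^m(0)$ be the iterates from Theorem~\ref{thm:main}, and $A_m=\|D^2u_m\|_{2,\lambda-1,p}$. By \eqref{eq:Sp} and the first estimate of Lemma~\ref{lem:nonlin},
\[
A_{m+1}\le CA_0+C\varepsilon A_m .
\]
After decreasing $\varepsilon$ and $\delta$, the sequence $A_m$ is bounded. Fatou's lemma gives
\[
\int_\Omega d^{ap}|D^2u|^p\,dx\le C\|D^2u\|_{2,\lambda-1,p}^p<\infty.\qedhere
\]
\end{proof}

\begin{remark}\rm
The last paragraph of the proof applies whenever \eqref{eq:Sp} holds and $A_0<\infty$. With $p=\infty$ and $\lambda=\alpha$, Lemma~\ref{lem:key} and Proposition~\ref{prop:iso} supply \eqref{eq:Sp}. So for small $\delta$ the solution in Theorem~\ref{thm:hoelder} even belongs to $C^{1+\alpha}(\overline\Omega)$.
\end{remark}

\subsection{Disconnected Boundaries}
We show that the condition on $\osc g_0$ cannot be removed from Theorem~\ref{thm:hoelder}. The argument adapts the uniqueness proofs of Palmer \cite{Pa} and Dall'Acqua \cite{DA} to an annulus.

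\begin{prop}\label{prop:counter}
Let $\Omega=\{1<|x|<2\}$, $R>2$ and $\sigma(x)=\sqrt{R^2-|x|^2}$. Prescribe the Dirichlet data of $\sigma$ on $|x|=1$ and those of $-\sigma$ on $|x|=2$. Then \eqref{eq:W} has no solution in $C^{1+\beta}(\overline\Omega)\cap C^\infty(\Omega)$ for $\beta\in(\frac34,1)$.
\end{prop}

For these data $g_0'=0$, while $g_1$ is locally constant and tends to $0$ as $R\to\infty$.

\begin{proof}
Suppose that $u$ is a solution.

\cb1 \textbf{Smoothness up to the boundary.} Fix $\Omega'\Subset\Omega$. Let $\Theta<\infty$ be the supremum of $t^3[D^4u]_{C^\beta(B(y,t))}$ over all discs with $B(y,2t)\subset\Omega'$. For such a disc put $U(\xi)=t^{-1-\beta}(u-\ell)(y+t\xi)$, where $\ell$ is the affine Taylor polynomial at $y$. On the unit disc, $\|U\|_{C^{1+\beta}}\le C$ and $\|U\|_{C^{4+\beta}}\le C(1+\Theta)$. By interpolation, $D^2U\star D^3U$ and $D^2U\star D^2U\star D^2U$ have $C^\beta$-norm at most $C(1+\Theta)^{1-\beta/3}$. The interior Schauder estimate and a covering argument give $\Theta\le C(1+\Theta)^{1-\beta/3}$. So $\Theta$ is bounded independently of $\Omega'$. It follows that $|D^2u|\le Cd^{\beta-1}$, and hence $D^2u\in L^q(\Omega)$ for some $q>4$.

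By the Gauss--Bonnet theorem, $u$ is also critical for $\int E^{ijkl}(\nabla u)u_{ij}u_{kl}\,dx$, where $E^{ijkl}=Q^{-1}g^{ik}g^{jl}$. Therefore
\[
\partial_{kl}\big(E^{ijkl}(\nabla u)u_{ij}\big)=\div b,\qquad b=\tfrac12(DE^{ijkl})(\nabla u)u_{ij}u_{kl}\in L^{q/2}(\Omega).
\]
As $q/2>2$, each component of $b$ is the divergence of a Hölder continuous field. The left side is a coercive operator with Hölder coefficients. Boundary Schauder theory in divergence form \cite[Section 9]{ADN} gives $u\in C^{2+\gamma}(\overline\Omega)$ for some $\gamma>0$, and by iteration $u\in C^\infty(\overline\Omega)$.

\cb2 \textbf{Conservation laws.} The graph is tangent to the sphere of radius $R$ along both boundary circles, and along both its outer conormal points north. Invert at the south pole and translate the image of the north pole to $0$. We obtain a compact Willmore annulus $\Sigma$, with position vector $X$, unit normal $N$ and outer conormal $e$. It is tangent to $\{X_3=0\}$ along two circles of different radii centred at $0$, and $X\cdot e<0$ on both.

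Let $\mathcal L=\Delta_\Sigma+\frac12H^2-2\Kk$, so that $\mathcal LH=0$. The identities $\Delta_\Sigma X=HN$ and $\Delta_\Sigma N=-\nabla H-(H^2-2\Kk)N$ show that the conformal Gauss map
\[
Y=(Y_1,\dots,Y_5)=\big(HX+2N,\ H,\ H|X|^2+4X\cdot N\big)
\]
satisfies $\mathcal LY=0$. Hence $\int_{\partial\Sigma}(Y_k\partial_eY_l-Y_l\partial_eY_k)=0$ for all $k,l$. On $\partial\Sigma$ the normal is vertical and locally constant, so $\Kk=0$, $\partial_eN=-He$, and
\[
Y_3=2N_3,\quad\partial_eY_3=0,\quad Y_5=H|X|^2,\quad\partial_eY_5=|X|^2\partial_eH-2H\,X\cdot e .
\]
The pair $(4,5)$ gives $\int_{\partial\Sigma}H^2\,X\cdot e=0$. Thus $H=0$ on $\partial\Sigma$. The pairs $(3,4)$ and $(3,5)$ then give $\int_{\partial\Sigma}N_3\partial_eH=\int_{\partial\Sigma}N_3|X|^2\partial_eH=0$. Since the radii differ, $\partial_eH$ has mean zero on each circle. In particular it vanishes somewhere.

\cb3 \textbf{Rigidity.} Parametrize $\Sigma$ conformally by $z=s+it\in(\R/2\pi\mathbb Z)\times[0,T]$. By Bryant's theorem \cite{Br}, $\mathcal Q=\langle Y_{zz},Y_{zz}\rangle$ is holomorphic, where $\langle Y,Y\rangle=Y_1^2+Y_2^2+Y_3^2-Y_4Y_5$ is extended complex bilinearly. On $\partial\Sigma$ the map $Y$ is locally constant and $\Delta_\Sigma Y=0$, so $Y_{ss}=Y_{tt}=0$. Moreover $Y_t=H_t\,(X,1,|X|^2)$ there. Hence
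\[
\mathcal Q=-\tfrac14\langle Y_{st},Y_{st}\rangle=-\tfrac14H_t^2|X_s|^2\quad\text{on }\partial\Sigma .
\]
Being real on the boundary, $\mathcal Q$ is constant, and by \cb2 the constant is $0$. So $H$ solves $\mathcal LH=0$ with zero Cauchy data, and $H\equiv0$ by unique continuation. Then $X_3$ is harmonic with zero boundary values, so $\Sigma$ is planar. This means that $\Gamma(u)$ lies in the sphere, that is, $u^2=\sigma^2>0$ on $\overline\Omega$. But $u$ is continuous and changes sign, a contradiction.
\end{proof}

\end{document}
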